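\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{{\overline\Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\triv}{\mathbf{1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Polyquadratic twists of abelian surfaces]{A corrected local-global principle\\ for polyquadratic twists of abelian surfaces}
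\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Fit\'e and Perucca states that two abelian surfaces over a number field $K$ become isogenous over a compositum of quadratic extensions as soon as almost all of their reductions do. We show that this is false for $K=\Q$, and we give a short proof of the correct statement, with a complete list of exceptions. The exceptions are Weil restrictions from $K(i)$ of elliptic curves with $j$-invariant $1728$, and they occur precisely when $i\notin K$. The proof rests on the theorems of Faltings and Tate and on the isomorphism $\mathrm{PGSp}_4\simeq\SO_5$. It uses no classification of endomorphism algebras or Sato--Tate groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $A'$ be abelian varieties over a number field $K$. Following Fit\'e and Perucca \cite{FP22}, call a Galois extension \emph{polyquadratic} if every element of its Galois group has trivial square, and call two abelian varieties \emph{polyquadratic twists} if they become isogenous over such an extension. Call $A$ and $A'$ \emph{locally polyquadratic twists} if the reductions $A_\p$ and $A'_\p$ are polyquadratic twists for a density one set of primes $\p$ of $K$.

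Several relations between $A$ and $A'$ can be detected on their reductions. This is so for isogeny by Faltings \cite{Fal83}, and for isogeny over $\Qbar$ by Khare and Larsen \cite{KL20}. Fit\'e \cite{Fit24} proved it for isogeny up to a quadratic twist in dimension at most $3$, and found a counterexample in dimension $4$. Further counterexamples are constructed in \cite{ACF25}, and twists of higher order are studied in \cite{CLL26}. The main theorem of Fit\'e and Perucca \cite[Thm.\ 1]{FP22} asserts that, for abelian surfaces, being locally polyquadratic twists is equivalent to being polyquadratic twists.

That theorem cannot be proved as stated, because it is false. The Weil restrictions from $\Q(i)$ to $\Q$ of the elliptic curves
$$
y^2=x^3+(1+i)x\qquad\text{and}\qquad y^2=x^3+(1+i)^3x
$$
are a counterexample. The aim of this article is to prove the theorem, by a simpler method, in every case in which it is true.

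To describe the remaining cases, write $E_d$ for the elliptic curve $y^2=x^3+dx$. If $i\notin K$, let $N$ be the norm of $K(i)/K$, and for $d\in K(i)^\times$ let $R_d$ be the Weil restriction of $E_d$ to $K$. We call the pair $(A,A')$ \emph{exceptional} if $i\notin K$ and there are $K$-isogenies $A\sim R_d$ and $A'\sim R_{de^2}$, where $d,e\in K(i)^\times$ satisfy:
\begin{enumerate}[(a)]
\item neither $N(e)$ nor $-N(e)$ is a square in $K$;
\item $-N(d)$ or $N(de)$ is a square in $K$.
\end{enumerate}

\begin{thm}\label{theorem: main}
Two abelian surfaces over a number field are locally polyquadratic twists if and only if they are polyquadratic twists or form an exceptional pair. These two possibilities exclude each other.
\end{thm}

If $i\notin K$, one obtains an exceptional pair by choosing a prime of $K$ that splits in $K(i)$ and taking $d=e$ with valuations $1$ and $0$ at the two primes above it. We deduce the following.

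\begin{cor}
The equivalence of \cite[Thm.\ 1]{FP22} holds for all abelian surfaces over $K$ if and only if $i\in K$. Over an arbitrary number field, it holds whenever $A_\Qbar$ is not isogenous to the square of $y^2=x^3+x$.
\end{cor}

The argument of \cite{FP22} runs through the six possibilities for $\End(A_\Qbar)\otimes\mathbb R$. It draws on the main theorems of \cite{KL20} and \cite{Fit24}, the tensor decompositions of \cite{FG22}, the classification of Sato--Tate groups \cite{FKRS12}, and the theory of quartic CM fields. We need none of these, and work instead with the $5$-dimensional orthogonal representation attached to an abelian surface. In \S\ref{section: preliminaries} we show that, for locally polyquadratic twists, these representations are isomorphic or share a quadratic character. In \S\ref{section: weil} we treat Weil restrictions of elliptic curves, and in \S\ref{section: proof} we deduce Theorem \ref{theorem: main}. In \S\ref{section: counterexample} we check the above counterexample by hand and locate the step of \cite{FP22} that fails for it.

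Some of our ideas come from earlier work. The translation into representations is that of \cite[\S2]{FP22}. The second part of Lemma \ref{lemma: sign} is a form of \cite[Lem.\ 19]{FP22}, and the use of \eqref{equation: epsilon} imitates the treatment of degree $2$ representations in \cite[Thm.\ 13]{FP22}. Lemma \ref{lemma: twist} is due to Ramakrishnan \cite{Ram00} in dimension $2$, and reflects the known fact that odd orthogonal groups are acceptable in the sense of Larsen \cite{Lar94}. Comparing traces on the components of a monodromy group is a method of Serre and Rajan \cite{Raj98}, and an unrepeated irreducible constituent is used in \cite[\S3]{Fit24} to turn signs into a character. We prove everything that we take from these sources.

\subsection*{Notation and terminology.} We write $G_K$ for the absolute Galois group of $K$, and $\sim$ for isogeny over the field of definition. Quadratic characters may be trivial. The twist of an abelian variety $B$ by a quadratic character $\chi$ is $B^\chi$, and $B,B'$ are \emph{quadratic twists} if $B'\sim B^\chi$ for some $\chi$. We fix a prime $\ell$. Representations are finite dimensional over $\Qbar_\ell$, the trivial character is $\triv$, and $V|_F$ is the restriction of $V$ to $G_F$. References to \cite{FP22} follow its arXiv version.

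\section{Preliminaries}\label{section: preliminaries}

\subsection{Group theoretic results}

Let $G$ be a group and let $\nu$ be a character of $G$. All representations in this subsection are semisimple, and hence determined by their traces. Recall that semisimplicity is preserved by tensor products (Chevalley) and by restriction to normal subgroups (Clifford). We call a representation $V$ \emph{symplectic} if it carries a nondegenerate alternating form that $G$ multiplies by $\nu$.

For $V$ symplectic of dimension $2$, let $W(V)$ be the space of trace zero endomorphisms of $V$. For $V$ symplectic of dimension $4$, let $W(V)$ be the space of trace zero self-adjoint endomorphisms, so that
\begin{equation}\label{equation: wedge}
\triv\oplus W(V)\simeq\nu^{-1}\otimes\wedge^2V\,.
\end{equation}
These spaces have dimensions $3$ and $5$. In both cases the square of $w\in W(V)$ is a scalar $q(w)$, the quadratic form $q$ is nondegenerate, and conjugation induces the classical isomorphism
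\begin{equation}\label{equation: exceptional}
\GSp(V)/\Qbar_\ell^\times\simeq\SO(W(V),q)
\end{equation}
(see \cite[\S15]{KMRT98}).

\begin{lem}\label{lemma: twist}
Let $V$ and $V'$ be symplectic of the same dimension, $2$ or $4$. Then $W(V)\simeq W(V')$ if and only if $V'\simeq\chi\otimes V$ for a quadratic character $\chi$.
\end{lem}

\begin{proof}
The ``if'' part is clear from the definition in dimension $2$ and from \eqref{equation: wedge} in dimension $4$. Conversely, let $f\colon W(V)\to W(V')$ be an equivariant isomorphism with adjoint $f^*$. Choose a square root $r$ of $f^*f$ that is a polynomial in $f^*f$. Then $fr^{-1}$ is an equivariant isometry. Identify $V$ and $V'$ as symplectic spaces. Since $W(V)$ has odd dimension, one of $\pm fr^{-1}$ has determinant $1$. By \eqref{equation: exceptional}, after a conjugation in $\GSp(V)$ the two actions of $G$ on $V$ differ by a character $\chi$. Both have multiplier $\nu$, so $\chi^2=\triv$.
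\end{proof}

The proof shows that $\chi$ is continuous if $V$ and $V'$ are. For the rest of this subsection, let $V$ and $V'$ be symplectic of dimension $4$, and assume that
\begin{equation}\label{equation: squares}
\Tr(s^2\mid V)=\Tr(s^2\mid V')\qquad\text{for all }s\in G\,.
\end{equation}
Applied to the powers of $s$, this says that $s^2$ has the same eigenvalues on $V$ and $V'$. Put $W=W(V)$ and $u(s)=\Tr(s\mid W)-1$, and define $W'$ and $u'$ likewise.

\begin{lem}\label{lemma: sign}
For every $s\in G$ we have $u'(s)=\pm u(s)$. If $-1$ is an eigenvalue of $s$ on both $W$ and $W'$, then $u'(s)=u(s)$.
\end{lem}

\begin{proof}
Write the eigenvalues of $s$ on $V$ as $ca^{\pm1},cb^{\pm1}$, where $c^2=\nu(s)$. Put $x=a+a^{-1}$ and $y=b+b^{-1}$, and define $x',y'$ likewise. The eigenvalues on $W$ are $1$ and the four products $a^{\pm1}b^{\pm1}$, so $u(s)=xy$. By \eqref{equation: squares}, the unordered pairs $\{x^2,y^2\}$ and $\{x'^2,y'^2\}$ coincide, which gives the first assertion. Under the hypothesis of the second, $y=-x$ and $y'=-x'$, so $u(s)=-x^2=-x'^2=u'(s)$.
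\end{proof}

\begin{lem}\label{lemma: split}
If both $W$ and $W'$ contain $\triv$, then
$$
V=V_1\oplus V_2\qquad\text{and}\qquad V'\simeq(\chi_1\otimes V_1)\oplus(\chi_2\otimes V_2)\,,
$$
where $V_1,V_2$ have dimension $2$ and $\chi_1,\chi_2$ are quadratic characters.
\end{lem}

\begin{proof}
The space $W^G$ is orthogonal to its $G$-stable complement, so it is nondegenerate and contains an element $w$ with $w^2=1$. As $w$ is self-adjoint of trace zero, its eigenspaces are mutually orthogonal planes $V_1,V_2$. They are therefore symplectic representations. Decompose $V'=V_1'\oplus V_2'$ in the same way. Since $\Tr(s\mid W(V_j))=1+\nu(s)^{-1}\Tr(s^2\mid V_j)$, condition \eqref{equation: squares} gives
$$
W(V_1)\oplus W(V_2)\simeq W(V_1')\oplus W(V_2')\,.
$$
After renumbering $V_1$ and $V_2$, the $3$-dimensional representations $W(V_1)$ and $W(V_1')$ thus have a common summand of dimension at least $2$. Both have trivial determinant, so they are isomorphic. By cancellation $W(V_2)\simeq W(V_2')$, and Lemma \ref{lemma: twist} concludes the proof.
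\end{proof}

\begin{prop}\label{proposition: common}
Suppose that the image of $G$ in $\SO(W)$ is infinite and that $W\not\simeq W'$. Then some quadratic character occurs in both $W$ and $W'$.
\end{prop}

\begin{proof}
We may replace $G$ by the Zariski closure of its image in $\GSp(V)\times\GSp(V')$, as this affects neither the hypotheses nor the conclusion. Let $G^0$ be the identity component. The components of $G$ are irreducible, so Lemma \ref{lemma: sign} provides a function $\sigma\colon G/G^0\to\{\pm1\}$ with $u'=\sigma u$. Since $u(1)=u'(1)=4$, we have $\sigma(1)=1$. Hence $W$ and $W'$ are isomorphic as representations of $G^0$.

For an irreducible representation $S$ of $G^0$, let $W_S$ and $W'_S$ be the $S$-isotypic components. By the Jacobson density theorem, some finite linear combination $\sum c_hh$ of elements of $G^0$ acts on $W\oplus W'\oplus\triv$ as the projection onto the $S$-isotypic component. Summing the identities $u'(sh)=\sigma(s)u(sh)$ with coefficients $c_h$, we obtain
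\begin{align}
\Tr(s\mid W'_\triv)-1&=\sigma(s)\bigl(\Tr(s\mid W_\triv)-1\bigr)&&\text{for }s\in G\,,\label{equation: trivial part}\\
\Tr(s\mid W'_S)&=\sigma(s)\Tr(s\mid W_S)&&\text{for }S\not\simeq\triv\text{ and }s\in H_S\,,\label{equation: other part}
\end{align}
where $H_S\subseteq G$ is the stabiliser of the isomorphism class of $S$.

Write $W=W_\triv\oplus T$ as an orthogonal sum, and let $n=\dim W_\triv$. By hypothesis $G^0$ has nontrivial image in $\SO(T)$, so $n\leq3$. If $n=0$, then \eqref{equation: trivial part} gives $\sigma=1$, contrary to $W\not\simeq W'$. If $n=1$, then $G$ acts on the nondegenerate lines $W_\triv$ and $W'_\triv$ by quadratic characters. These have the same kernel by \eqref{equation: trivial part}, and we are done.

For $n\in\{2,3\}$ we choose a nontrivial $S$ occurring exactly once in $W$, such that $H=H_S$ has index at most $2$ and $u=u'$ outside $H$:
\begin{itemize}
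\item If $n=2$, take $S=T$, so that $H=G$. If $T$ were reducible under $G^0$, it would contain a character $t\neq\triv$, and $t\neq t^{-1}$ by connectedness. Being self-dual of trivial determinant, $T$ would be $t\oplus t^{-1}\oplus\triv$, whereas it has no nonzero invariants.
\item If $n=3$, then $G^0$ acts on the two isotropic lines of $T$ by characters $t\neq t^{-1}$, and we take $S=t$. An element $s\notin H$ swaps these lines, so it has $-1$ as an eigenvalue on $W$. The same holds for $W'$, and $u(s)=u'(s)$ by Lemma \ref{lemma: sign}.
\end{itemize}

By Schur's lemma, $\Hom_{G^0}(W_S,W'_S)$ is a line. The group $H/G^0$ acts on it by a character $\varepsilon$, and $W'_S\simeq\varepsilon\otimes W_S$ as representations of $H$. Since $G^0$ spans $\End(W_S)$, every component of $H$ contains an element with nonzero trace on $W_S$. Hence \eqref{equation: other part} shows that $\sigma=\varepsilon$ on $H$, and so
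\begin{equation}\label{equation: epsilon}
W'\oplus\varepsilon\simeq(\varepsilon\otimes W)\oplus\triv\qquad\text{as representations of }H\,.
\end{equation}
We have $\varepsilon\neq\triv$, since otherwise $u=u'$ on all of $G$. By \eqref{equation: epsilon}, both $W$ and $W'$ have nonzero $H$-invariants. This finishes the proof if $H=G$.

Otherwise, let $\omega$ be the nontrivial character of $G/H$. Each of $W$ and $W'$ contains $\triv$ or $\omega$. As their traces agree outside $H$, the multiplicity of $\triv$ minus that of $\omega$ is the same in both. It is therefore impossible that one contains only $\triv$ and the other only $\omega$.
\end{proof}

\subsection{Representations attached to abelian surfaces}\label{section: tate}

For an abelian variety $B$ over $K$, put $V(B)=T_\ell(B)\otimes_{\Z_\ell}\Qbar_\ell$. By Faltings' theorem \cite{Fal83}, $V(B)$ is semisimple, it determines $B$ up to isogeny, and
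$$
\Hom(B,B')\otimes\Qbar_\ell\simeq\Hom_{G_K}(V(B),V(B'))\,.
$$
From now on $A$ and $A'$ are abelian surfaces, $V=V(A)$, and $V'=V(A')$. The Weil pairings attached to polarisations make $V$ and $V'$ symplectic, with $\nu$ the cyclotomic character. We keep the notation $W$, $W'$, $u$, $u'$.

By Tate \cite[Thm.\ 1]{Tat66}, abelian varieties over a finite field are isogenous exactly when their Frobenius polynomials agree. A finite field has only one nontrivial polyquadratic extension, of degree $2$. So for $\p\nmid\ell$ of good reduction, $A_\p$ and $A'_\p$ are polyquadratic twists exactly when the square of a Frobenius element at $\p$ has the same eigenvalues on $V$ and $V'$. By the Chebotarev density theorem and continuity, \emph{$A$ and $A'$ are locally polyquadratic twists if and only if \eqref{equation: squares} holds for $G=G_K$}. In particular polyquadratic twists are locally polyquadratic twists, because $G_L$ contains all squares of $G_K$ when $L/K$ is polyquadratic.

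Finally, the image of $G_K$ in $\SO(W)$ is infinite. Otherwise, by \eqref{equation: exceptional}, $G_L$ would act on $V$ by scalars for some finite extension $L/K$, and $\End(A_L)$ would have rank $16$. In characteristic $0$ this rank is at most $8$, as $\End(A_L)\otimes\mathbb R$ embeds in $\mathrm M_2(\mathbb C)$.

\section{Weil restrictions of elliptic curves}\label{section: weil}

Let $F/K$ be a quadratic extension, with character $\eta$, norm $N$, and conjugation $z\mapsto\bar z$. For $z\in F^\times$, let $\chi_z$ be the quadratic character of $G_F$ attached to $F(\sqrt z)$, and let $\delta_z$ be that of $G_K$ attached to $K(\sqrt{N(z)})$. Then
\begin{equation}\label{equation: transfer}
\delta_z|_F=\chi_z\chi_{\bar z}\,,\qquad\text{and}\qquad\delta_z(s)=\chi_z(s^2)\quad\text{for }s\in G_K\setminus G_F\,.
\end{equation}
For the second equality, apply $s$ to $\sqrt z\cdot s(\sqrt z)$, which is a square root of $N(z)$.

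For an elliptic curve $E$ over $F$, the Weil restriction $\Res E$ is an abelian surface over $K$ with $(\Res E)_F\simeq E\times\bar E$ and $V(\Res E)\simeq\Ind V(E)$, the induction being from $G_F$ to $G_K$. Throughout this section we fix $e\in F^\times$ and put
$$
A=\Res E\,,\qquad A'=\Res E^{\chi_e}\,,\qquad X=\{s\in G_K:\eta(s)=\delta_e(s)=-1\}\,.
$$

\begin{rem}\label{remark: coset}
If $\delta_e\notin\{\triv,\eta\}$, then $X$ is a coset of $\ker\eta\cap\ker\delta_e$. The quadratic characters of $G_K$ that are identically $-1$ on $X$ are then $\eta$ and $\delta_e$.
\end{rem}

\begin{lem}\label{lemma: trace zero}
The surfaces $A$ and $A'$ are locally polyquadratic twists if and only if $\Tr(s^2\mid V(E))=0$ for all $s\in X$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{equation: over F}
V|_F\simeq V(E)\oplus V(\bar E)\,,\qquad V'|_F\simeq(\chi_e\otimes V(E))\oplus(\chi_{\bar e}\otimes V(\bar E))\,,
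\end{equation}
so the equality in \eqref{equation: squares} holds for $s\in G_F$. An element $s\notin G_F$ swaps the two summands and commutes with $s^2$. By \eqref{equation: transfer}, the traces of $s^2$ on $V$ and $V'$ are thus $2\Tr(s^2\mid V(E))$ and $2\delta_e(s)\Tr(s^2\mid V(E))$.
\end{proof}

\subsection{Curves with $j$-invariant $1728$}

In this subsection $F=K(i)$ and $E=E_d$, so that $A=R_d$ and $A'=R_{de^2}$. Conditions (a) and (b) of the introduction read $\delta_e\notin\{\triv,\eta\}$ and $\delta_d\in\{\eta,\delta_e\}$.

For $w\neq0$, the formula $\phi_w(x,y)=(w^2x,w^3y)$ defines an isomorphism $E_a\to E_{aw^4}$. If $L\subseteq\Qbar$ contains $i$ and $a,b\in L^\times$, then
\begin{equation}\label{equation: fourth power}
E_a\sim E_b\text{ over }L\quad\Longleftrightarrow\quad b/a\text{ is a fourth power in }L\,.
\end{equation}
Indeed, choose $w$ with $w^4=b/a$. Every isogeny $E_a\to E_b$ over $\Qbar$ has the form $\phi_w\circ\alpha$ with $0\neq\alpha\in\Z[\phi_i]$. As $\alpha$ is surjective and defined over $L$, this isogeny is defined over $L$ exactly when $\phi_w$ is, that is, when $w\in L$.

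\begin{prop}\label{proposition: 1728}
Assume {\rm(a)}. Then $R_d$ and $R_{de^2}$ are not polyquadratic twists, and they are locally polyquadratic twists if and only if {\rm(b)} holds.
\end{prop}

\begin{proof}
Suppose that they become isogenous over a polyquadratic extension $L/K$, which we may take to contain $i$. Then $E_{de^2}$ is isogenous over $L$ to $E_d$ or to $E_{\bar d}$. By \eqref{equation: fourth power}, there is $w\in L$ with $w^4=e^2$ or $w^4=de^2/\bar d$. In both cases $N(w^4)=N(e)^2$. For $s\in G_F$ we have $s(w)=\zeta w$ with $\zeta^4=1$, and $s^2(w)=w$ forces $\zeta=\pm1$. Thus $z=w^2$ lies in $F$, and $N(z)=\pm N(e)$. For $s\notin G_F$, \eqref{equation: transfer} gives $\delta_z(s)=s^2(w)/w=1$. Such elements generate $G_K$, so $N(z)$ is a square in $K$. This contradicts (a).

For the second assertion, take $s\notin G_F$, choose $v$ with $v^4=d$, and write $s^2(v)=\zeta v$. The isomorphism $\phi_v\colon E_1\to E_d$ shows that
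$$
\Tr(s^2\mid V(E_d))=\Tr(\phi_\zeta\, s^2\mid V(E_1))\,.
$$
The curve $E_1$ is defined over $K$, and $s$ anticommutes with $\phi_i$ on $V(E_1)$. Both therefore have trace zero, and $s^2$ acts as a nonzero scalar. So the above trace vanishes exactly when $\zeta=\pm i$, which by \eqref{equation: transfer} means $\delta_d(s)=-1$. We conclude by Lemma \ref{lemma: trace zero} and Remark \ref{remark: coset}.
\end{proof}

\subsection{Arbitrary curves}

We return to an arbitrary quadratic extension $F/K$ and an arbitrary elliptic curve $E$ over $F$.

\begin{prop}\label{proposition: weil}
If $A=\Res E$ and $A'=\Res E^{\chi_e}$ are locally polyquadratic twists, and $A_F$ and $A'_F$ are not quadratic twists, then $(A,A')$ is exceptional.
\end{prop}

\begin{proof}
By \eqref{equation: transfer} and \eqref{equation: over F}, the second hypothesis implies that
\begin{equation}\label{equation: no self twist}
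\bar E\text{ is not isogenous to its twist by }\delta_e|_F\,.
\end{equation}
In particular $\delta_e\notin\{\triv,\eta\}$. Consider the primes $\p$ of $K$ whose norm is a prime number $p\nmid6\ell$, which are unramified in $F(\sqrt{N(e)})$ with Frobenius in $X$, and above which $E$ has good reduction. There are infinitely many of them by the Chebotarev density theorem.

Such a $\p$ is inert in $F$, so $E$ reduces to a curve $\tilde E$ over $\F_{p^2}$. By Lemma \ref{lemma: trace zero}, its Frobenius endomorphism $\pi$ has trace zero, that is, $\pi^2=-p^2$. Multiplication by $p$ is then purely inseparable of degree $p^2$. So $\tilde E$ is supersingular, and $p=\iota\pi$ for an automorphism $\iota$ of $\tilde E$ \cite[II.2.12]{Sil09}. It follows that $\iota^2=-1$. In characteristic $p\geq5$, an elliptic curve with an automorphism of order $4$ has $j$-invariant $1728$ \cite[III.10.1]{Sil09}, and such a curve is supersingular only if $p\equiv3\pmod4$ \cite[V.4.5]{Sil09}.

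Thus $j(E)\equiv1728$ modulo infinitely many primes. Hence $j(E)=1728$, and $E\simeq E_d$ for some $d\in F^\times$. Moreover, the character of $K(i)/K$ takes the value $-1$ at all the primes considered, and hence on all of $X$, again by Chebotarev. By Remark \ref{remark: coset}, it is $\eta$ or $\delta_e$. The latter contradicts \eqref{equation: no self twist}, because the twist of $E_{\bar d}$ by $\chi_{-1}$ is $E_{\bar d}$ itself. So $F=K(i)$ and (a) holds. Proposition \ref{proposition: 1728} now gives (b).
\end{proof}

\section{Proof of Theorem \ref{theorem: main}}\label{section: proof}

We saw in \S\ref{section: tate} that polyquadratic twists are locally polyquadratic twists. By Proposition \ref{proposition: 1728}, the members of an exceptional pair are locally polyquadratic twists but not polyquadratic twists. It remains to show that locally polyquadratic twists $A$ and $A'$ are of one of these two kinds.

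If $W\simeq W'$, then $A$ and $A'$ are quadratic twists by Lemma \ref{lemma: twist} and Faltings' theorem. Assume therefore that $W\not\simeq W'$. By Proposition \ref{proposition: common}, a quadratic character $\eta$ occurs in both $W$ and $W'$.

\subsection{The case $\eta=\triv$}

By Lemma \ref{lemma: split}, $V$ and $V'$ become isomorphic over the extension cut out by two quadratic characters. By Faltings' theorem, $A$ and $A'$ are polyquadratic twists.

\subsection{The case $\eta\neq\triv$}

Let $F/K$ be the quadratic extension cut out by $\eta$. Lemma \ref{lemma: sign} gives $u=u'$ outside $G_F$. Hence $W|_F\not\simeq W'|_F$, and $A_F$ and $A'_F$ are not quadratic twists by Lemma \ref{lemma: twist}.

On the other hand, Lemma \ref{lemma: split} applies to $G_F$. It gives a quadratic character $\chi$ of $G_F$ such that $\chi\otimes V|_F$ and $V'|_F$ have a common constituent. By Faltings' theorem there is a nonzero homomorphism $(A_F)^\chi\to A'_F$. It is not an isogeny, so its image is an elliptic curve, which we write as $E^\chi$. Thus $E$ is an isogeny factor of $A_F$, and $E^\chi$ is one of $A'_F$.

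We claim that $A\sim\Res E$. This is clear if $A$ is simple over $K$, because $\Hom(A,\Res E)=\Hom(A_F,E)\neq0$. Otherwise $A\sim B_1\times B_2$ for elliptic curves $B_1,B_2$ over $K$, and \eqref{equation: wedge} gives
$$
W\simeq\triv\oplus\Hom(V(B_1),V(B_2))\,.
$$
Since $\eta$ occurs in $W$, Faltings' theorem shows that $B_2\sim B_1^\eta$. Then $E\sim(B_1)_F$, and $\Res E\sim B_1\times B_1^\eta\sim A$, as claimed.

The same argument gives $A'\sim\Res E^\chi$. By Proposition \ref{proposition: weil}, the pair $(A,A')$ is exceptional. \qed

\section{A counterexample in dimension 2}\label{section: counterexample}

Let $K=\Q$, $d=1+i$, $A=R_d$, and $A'=R_{d^3}$. This is the exceptional pair with $e=d$. We verify directly that it contradicts \cite[Thm.\ 1]{FP22}, using only the isomorphisms $\phi_w$ and \eqref{equation: fourth power}.

Both surfaces have good reduction at every odd prime $p$, and their reductions become isomorphic over $\F_{p^2}$:
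\begin{itemize}
\item If $p\equiv1\pmod4$, let $a,b\in\F_p^\times$ be the two reductions of $d$. Then $A_p\simeq E_a\times E_b$ and $A'_p\simeq E_{a^3}\times E_{b^3}$, and $a^2$ and $b^2$ are fourth powers in $\F_{p^2}$.
\item If $p\equiv3\pmod4$, then over $\F_{p^2}=\Z[i]/(p)$ the reductions become $E_d\times E_{d^p}$ and $E_{d^3}\times E_{d^{3p}}$. The exponents matter only modulo $4$, so both are isomorphic to $E_d\times E_{d^3}$.
\end{itemize}

Suppose that $A$ and $A'$ were isogenous over a polyquadratic extension $L/\Q$. We may assume that $i\in L$, and then $E_{d^3}$ is isogenous over $L$ to $E_d$ or $E_{\bar d}$. By \eqref{equation: fourth power}, $L$ contains a fourth root of $d^2=2i$ or of $d^3/\bar d=-2$. Hence it contains a root of $x^4\pm2x^2+2$ or of $x^4+2$. These polynomials are irreducible with dihedral Galois group of order $8$, whereas $L/\Q$ is abelian. So $A$ and $A'$ are not polyquadratic twists.

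\begin{rem}
This pair falls under case ii) of \cite[\S3.3]{FP22}. There $V$ and $V'$ are written as sums of representations $\Ind(\xi_j\psi)$ and $\Ind(\chi_j\xi_j\psi)$, for $j=1,2$, and corresponding summands are asserted to be locally quadratic twists. This would force them to have the same determinant. In our example the induction is from $\Q(i)$, and $\{\chi_1,\chi_2\}=\{\chi_d,\chi_{\bar d}\}$. For a character $\varphi$ of $G_{\Q(i)}$ and $s\notin G_{\Q(i)}$, the determinant of $s$ on $\Ind\varphi$ is $-\varphi(s^2)$. By \eqref{equation: transfer}, the two determinants therefore differ by $\delta_d(s)$, which is $-1$ whenever $s(\sqrt2)=-\sqrt2$.
\end{rem}

\end{document}
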